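\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mdframed}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{$(\min,+)$ Matrix Multiplication from a Minimum of Modular Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Saha and Ye showed that the $(\min,+)$-product of two $N\times N$ matrices with polynomially bounded integer entries can be computed deterministically in $\tO(N^{2.9963432})$ time.
This note gives a short proof, with the slightly better bound $O(N^{2.9963})$, from the same thin matrix product theorem of Alman and Vassilevska Williams and with the same constants.
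Counting the witnesses in a block modulo an integer takes a single thin product, and can only overestimate their number.
We find polylogarithmically many moduli such that, for every output entry, the smallest of these overestimates is exact.
As a result, the algorithm maintains no candidates and has no verification phase.
\end{abstract}

\section{Introduction}

The All-Pairs Shortest Paths problem (APSP) asks for all distances in a weighted graph on $N$ vertices.
Up to logarithmic factors, it has the same complexity as the $(\min,+)$-product $(A*B)[i,j]=\min_k (A[i,k]+B[k,j])$ of two $N\times N$ matrices (see \cite{VW18}).
For fifty years, from Fredman \cite{Fre76} to Williams \cite{Wil18}, all improvements over cubic time were subpolynomial.
The first truly subcubic algorithm, found by Anthropic and presented by Alman and Vassilevska Williams \cite{AV26}, takes $O(N^{2.9995})$ time on polynomially bounded integers.
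Its core is a fast way to compute selected entries of a thin matrix product (see also \cite{KL26}).
Saha and Ye \cite{SY26} used this subroutine as a black box to reach $\tO(N^{2.9963432})$ time, first with randomization and then deterministically.
Smaller exponents have been obtained by improving the subroutine itself \cite{Maj26,BZ26}.

Our aim is a simpler proof of the theorem of Saha and Ye. We prove the following, which implies both their randomized and their deterministic bound.

\begin{theorem}\label{thm:main}
Let $A,B$ be $N\times N$ integer matrices with entries of absolute value $N^{O(1)}$. Then $A*B$ can be computed deterministically in $O(N^{2.9963})$ time.
\end{theorem}

The only algorithmic result we cite is the one below. These are also the constants used in \cite{SY26}.

\begin{theorem}[Theorem 25 and Table 2 of \cite{AV26}]\label{thm:thin}
Let $\varepsilon=0.056$ and $\gamma=0.0653$, and let $2\leq D\leq n^{\varepsilon}$.
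Given $X\in\Z^{n\times D}$ and $Y\in\Z^{D\times n}$ with entries of absolute value $n^{O(1)}$, any $n^2/\sqrt{D}$ prescribed entries of $XY$ can be computed deterministically in $O(n^2\log^2 D/D^{\gamma})$ time.
\end{theorem}

Like \cite{SY26}, we look for witnesses of an equation $A[i,k]+B[k,j]=C[i,j]$, one block of indices $k$ at a time.
Theorem~\ref{thm:thin} counts the solutions modulo a small integer, and the difficulty is to get rid of the false ones deterministically.
Saha and Ye do so with a hierarchy of blocks, a potential function estimated by fast matrix multiplication over multivariate polynomial rings, a depth-first search, and a data structure version of Theorem~\ref{thm:thin} that is retuned at every level.
None of these is needed here.

The simplest earlier route that we know is the reduction of Majdoddin \cite[Theorem C]{Maj26}, which gives $N^{3-\varepsilon\gamma+o(1)}=N^{2.9963432+o(1)}$ time from Theorem~\ref{thm:thin}. It is also the work closest to ours.
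It runs in $O(\log N)$ stages. Each stage builds a fresh composite modulus, one prime at a time, minimizing the false positives among the candidates that survived the earlier stages. It then certifies surviving candidates as true or false.
We keep the idea of growing a modulus prime by prime, guided by counts from the thin product. It is also suggested in \cite[footnote 9]{AV26}, and its roots are in Chan and Lewenstein \cite{CL15} and Fischer, Kaliciak and Polak \cite{FKP24}.
Two changes shorten the argument.

\begin{itemize}
\item \emph{A minimum replaces the stages, the survivors and the certification.}
We build one small family of moduli for all pairs $(i,j)$ at once, and the exact number of witnesses is the minimum of the modular counts (Lemma~\ref{lem:min}).
To build the family, each pair ranks the primes and we take a hitting set for the better halves of the rankings. The algorithm never has to tell a true witness from a false one.
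Small families of moduli in which each element has one good member appear in \cite{CL15,KPS24}, and taking the least of several overestimates is familiar from the count-min sketch \cite{CM05}.

\item \emph{One thin product handles all residues.}
We split the residue of $C[i,j]$ into two digits and give one to the rows and the other to the columns (Lemma~\ref{lem:table}), as Kopelowitz, Pettie and Porat \cite{KPP16} did for 3SUM.
There is then no need to group the pairs by residue or to subdivide large groups.
Moreover, the outer dimension grows, so Theorem~\ref{thm:thin} permits a larger inner dimension. This gain pays for all our overheads and gives the better exponent.
\end{itemize}

As in \cite{Maj26}, the hidden factors are enormous, and the algorithm is of theoretical interest only.

\paragraph{Statement on AI Usage.}
This note, including its proof, was written by an AI model.

\section{Preliminaries}

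We work on a word RAM with $\Theta(\log N)$-bit words and assume that $N$ exceeds a suitable constant; smaller inputs are solved by brute force.
We write $[N]=\{1,\dots,N\}$, logarithms are binary, and $\tO$ hides powers of $\log N$.
We use Chebyshev's bound that there are $\Omega(Q/\log Q)$ primes up to $Q$, and the standard greedy hitting set.

\begin{lemma}[Hitting Set]\label{lem:hit}
Given $N^2$ subsets of a nonempty set $\calP$, each of size at least $|\calP|/2$, one can find $O(\log N)$ elements that hit all of them, deterministically in $\tO(N^2|\calP|)$ time.
\end{lemma}

\begin{proof}
By averaging, some element lies in at least half of the subsets not yet hit. Take it and repeat.
\end{proof}

\section{Deterministic \texorpdfstring{$(\min,+)$}{(min,+)} Matrix Multiplication}

We prove Theorem~\ref{thm:main} in three steps.

\paragraph{Step 1: Reduction to Counting Witnesses.}
By the usual scaling argument (see e.g.\ \cite[Section 3]{SY26}), it is enough to solve the following problem.

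\begin{definition}
In \emph{Witness Counting} we are given $A,B,C\in\Z^{N\times N}$ with entries of absolute value at most $U=N^{O(1)}$.
For every pair $e=(i,j)$, we must count the indices $k\in[N]$ for which
\[
\Delta_{e,k}:=A[i,k]+B[k,j]-C[i,j]
\]
is zero.
\end{definition}

\begin{lemma}[Scaling]\label{lem:scale}
The product in Theorem~\ref{thm:main} can be computed with $O(\log N)$ instances of Witness Counting and $\tO(N^2)$ additional time.
\end{lemma}

The short proof is given at the end of the section.

\paragraph{Step 2: Counting Modulo an Integer.}
Let $t$ be an even constant and $Q=N^{\Theta(1)}$ an integer, both chosen at the end, such that $R:=Q^{t/2}$ satisfies
\begin{equation}\label{eq:thin}
R^4\leq (NR)^{\varepsilon}.
\end{equation}
Cut $[N]$ into $O(N/Q^{t-1})$ blocks of size at most $Q^{t-1}$.
We count the witnesses in each block separately and add up the results.
So fix a block $K$. For a pair $e$ and an integer $m\geq1$, let
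\[
z(e):=|\{k\in K:\Delta_{e,k}=0\}|,\qquad h_m(e):=|\{k\in K: m\text{ divides }\Delta_{e,k}\}|.
\]
We want the table $z$. Note that $h_m(e)\geq z(e)$ for every $m$.

\begin{lemma}[Modular Counts]\label{lem:table}
For any $m\leq R^2$, the table $h_m$ can be computed in $\tO(N^2R^{2-4\gamma})$ time.
\end{lemma}

\begin{proof}
For $r,s\in\{0,\dots,R-1\}$, $k\in K$ and $a\in\Z_m$, define
\[
X[(i,r),(k,a)]=\ind{A[i,k]-r\equiv a \pmod m},\qquad
Y[(k,a),(j,s)]=\ind{Rs-B[k,j]\equiv a \pmod m}.
\]
Then $(XY)[(i,r),(j,s)]$ is the number of $k\in K$ with $A[i,k]+B[k,j]\equiv r+Rs\pmod m$.
Since $m\leq R^2$, we can write $C[i,j]\bmod m$ as $r+Rs$ with $r,s$ in this range, so $h_m(i,j)$ is an entry of $XY$.

The outer dimension is $n=NR$. The inner dimension is $|K|m\leq R^4$, and we pad it with zeros to $D=R^4$.
We need $N^2=n^2/\sqrt D$ entries, and $D\leq n^\varepsilon$ by \eqref{eq:thin}.
Theorem~\ref{thm:thin} computes them in time $\tO(n^2/D^\gamma)=\tO(N^2R^{2-4\gamma})$.
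Writing down $X$, $Y$ and the positions takes $O(NR^5+N^2)=O(N^2)$ time.
\end{proof}

\paragraph{Step 3: From Modular Counts to Exact Counts.}
Let $\calP$ be the set of primes up to $Q$.
For a single pair, multiplying the modulus by a typical $p\in\calP$ divides the overcount by almost $Q$, so $t$ such multiplications remove it.
Different pairs may prefer different primes, but $O(\log N)$ primes at each multiplication are enough to serve them all.

\begin{lemma}[Exact Counts]\label{lem:min}
The table $z$ can be computed from $\tO(Q)$ adaptively chosen tables $h_m$ with $m\leq R^2$, in $\tO(QN^2)$ additional time.
\end{lemma}

\begin{proof}
The algorithm is as follows.

\begin{mdframed}
{\bf Count Witnesses in a Block.} Let $M_0=\{1\}$. For $\ell=1,\dots,t$:
\begin{enumerate}
\item For every $p\in\calP$ and every pair $e$, compute $g_p(e):=\min_{m\in M_{\ell-1}}h_{mp}(e)$.
\item For every $e$, let $G(e)$ consist of the $\lceil|\calP|/2\rceil$ primes $p$ with the smallest $g_p(e)$, breaking ties arbitrarily.
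\item By Lemma~\ref{lem:hit}, find a set $H$ of $O(\log N)$ primes that hits every $G(e)$.\\
Let $M_\ell=\{mp: m\in M_{\ell-1},\ p\in H\}$.
\end{enumerate}
For every $e$, return $\min_{m\in M_t}h_m(e)$.
\end{mdframed}

Every modulus used is at most $Q^t=R^2$. Since $t$ is constant, $|M_\ell|=O(\log^{\ell}N)=\tO(1)$. This gives the stated costs.

For correctness, fix $e$ and consider the overcount $f_\ell:=\min_{m\in M_\ell}h_m(e)-z(e)$.
It is a nonnegative integer, and $f_0\leq Q^{t-1}$.
Consider iteration $\ell$, and let $m\in M_{\ell-1}$ attain $f_{\ell-1}$.
Exactly $f_{\ell-1}$ indices $k\in K$ make $\Delta_{e,k}$ a nonzero multiple of $m$.
Such an index is counted by $h_{mp}(e)$ only if $p$ divides the nonzero integer $\Delta_{e,k}/m$, which holds for at most $\log(3U)$ primes $p$. Hence
\[
\sum_{p\in\calP}\bigl(g_p(e)-z(e)\bigr)\leq\sum_{p\in\calP}\bigl(h_{mp}(e)-z(e)\bigr)\leq f_{\ell-1}\log(3U).
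\]
Take $p\in H\cap G(e)$. All terms of the leftmost sum are nonnegative, and at least half of them are at least $g_p(e)-z(e)$. Therefore
\[
f_\ell\leq g_p(e)-z(e)\leq\frac{2\log(3U)}{|\calP|}\,f_{\ell-1}=O\!\left(\frac{\log^2N}{Q}\right)f_{\ell-1}.
\]
After $t$ iterations, $f_t=O(\log^{2t}N)/Q<1$. So $f_t=0$, and the algorithm returns $z(e)$.
\end{proof}

\paragraph{Choosing the Parameters.}
There are $O(N/Q^{t-1})=O(NQ/R^2)$ blocks. By Lemmas~\ref{lem:table} and~\ref{lem:min}, each takes $\tO(QN^2R^{2-4\gamma})$ time.
Thus Witness Counting, and by Lemma~\ref{lem:scale} the $(\min,+)$-product, takes time
\[
\tO\bigl(N^3Q^2R^{-4\gamma}\bigr).
\]
Let $Q=\lfloor N^{10^{-6}}\rfloor$ and $t=28380$, so that $R\leq N^{0.01419}$ and $R=\Theta(N^{0.01419})$.
Condition \eqref{eq:thin} says that $R^{3.944}\leq N^{0.056}$, which holds because $3.944\cdot0.01419<0.05597$.
The exponent of the running time is
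\[
3+2\cdot10^{-6}-4\cdot0.0653\cdot0.01419=2.996295572<2.9963 .
\]
This proves Theorem~\ref{thm:main}, apart from the scaling lemma.

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Adding the same number $V$ to all entries of $A$ and $B$ adds $2V$ to every entry of $A*B$, so we may assume that the entries are nonnegative.
If they are all zero, so is the product.
Otherwise, recursively compute $C'=\lfloor A/2\rfloor*\lfloor B/2\rfloor$, with rounding taken entrywise.
Since $2\lfloor x/2\rfloor\leq x\leq2\lfloor x/2\rfloor+1$ for every integer $x$,
\[
2C'[i,j]\leq(A*B)[i,j]\leq2C'[i,j]+2 .
\]
Run Witness Counting with the targets $C[i,j]=2C'[i,j]$, and again with the targets $C[i,j]=2C'[i,j]+1$.
Then $(A*B)[i,j]$ is the smaller of the targets that have a witness, or $2C'[i,j]+2$ if neither has one.
The recursion has depth $O(\log N)$, and all numbers remain polynomially bounded.
\end{proof}

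\end{document}
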